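\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum logic with ``hot'' trapped ions:
a fourth-root law for the Rabi frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a two-qubit gate for a harmonic string of trapped ions in which
every vibrational mode may be hot, and prove its accuracy without the
Lamb-Dicke approximation. The gate is built from adiabatic passages whose
detuning follows a Chebyshev polynomial. At fixed gate time and fidelity its
peak Rabi frequency grows with the mean phonon number as $\bar n^{1/4}$, up to
logarithms, whereas sideband gates and resonant kicks need $\bar n^{1/2}$. We
also prove that no pulse sequence at a given wavelength has a smaller exponent.
\end{abstract}
\maketitle

In an ion trap quantum computer each qubit is a pair of internal levels of an
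ion, and lasers make two qubits interact by coupling them to the vibrations of
the ion string \cite{CZ}. The original proposal needs the vibrational mode
which carries the information to be in its ground state. Preparing that state
is slow, and in present processors cooling can take much longer than the gates
themselves \cite{Hughes}.

Schneider, James and Milburn \cite{SJM} showed that this requirement can be
dropped. They combined adiabatic passages with a phase shift conditioned on
phonon parity, and obtained a controlled-rotation (CROT) gate for an arbitrary
state of the center of mass (CM) mode. Their phase shift, however, is derived
in the Lamb-Dicke approximation, and the other modes are left out. The result
therefore applies only while $\eta^2\bar n\ll1$, where $\eta$ is the Lamb-Dicke
parameter and $\bar n$ the mean phonon number. A hotter ion moves across the
laser's wavefronts, and the Doppler effect takes it out of resonance. One is
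led to ask how strong the laser must be if a gate is to work at a given
temperature.

Three lines of work bear on this question. The first drives motional sidebands
\cite{MS,MSJ}. Additional tones or shaped pulses cancel the leading
corrections to the Lamb-Dicke approximation \cite{Sameti,Orozco,Valdes}, and
pulses for the full Hamiltonian have been optimized numerically in a truncated
Fock space \cite{Stefanescu}. The analytic schemes are expansions in
$\eta\sqrt{\bar n}$. One can keep that parameter small by reducing $\eta$, but
a fixed gate time then needs a Rabi frequency
$\Omega\propto1/\eta\propto\bar n^{1/2}$. The second replaces the laser by a
magnetic field gradient, and has reached errors of about $5\times10^{-4}$ or
less up to $\bar n\approx9$ \cite{Hughes}. There the relevant resource is the
gradient, although the peak field sampled by the ion again grows as
$\bar n^{1/2}$. The third uses state-dependent momentum kicks
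\cite{GZC,Duan,Wong}. An instantaneous kick works at any temperature, but it
needs infinite $\Omega$. Real kicks are affected by the motion
\cite{GZC,Sagaseta}, and a resonant pulse flips the ion only if $\Omega$
exceeds the Doppler width, which is proportional to $\bar n^{1/2}$. Kicks made
by adiabatic passage have been proposed for their tolerance of laser errors
\cite{GZC,An} and are used in atom interferometry \cite{Jaffe}. We know of no
gate for which a smaller temperature exponent has been established. The known
lower bound on peak Rabi frequency \cite{Blumel} is derived in the Lamb-Dicke
approximation and does not involve the temperature.

In this Letter we show that the best possible exponent is $1/4$. We construct
a CROT gate between any two ions of a string, with {\em all modes in an
arbitrary state} and with the laser coupling kept to all orders, for which
$\Omega$ grows as $\bar n^{1/4}$ times a power of $\ln\bar n$. We then prove
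that every other pulse sequence needs the same power of $\bar n$.

The idea is as follows. A frequency sweep inverts all ions within the Doppler
width using a Rabi frequency proportional only to the square root of that
width \cite{Tannus}. The difficulty lies in the phase. An ion crosses
resonance at a time which depends on its velocity, so the phase it acquires is
a nonlinear function of its motion. At the sweep rates we can afford, every
order of this nonlinearity grows as $\bar n^{1/2}$. A pair of sweeps cancels
the phase caused by a static frequency offset \cite{Conolly}, but a trapped
ion accelerates. We instead use $M$ passages, driven alternately from opposite
sides, with a detuning which follows a Chebyshev polynomial. Each crossing
time still depends on the motion. The sum of the phases at the crossings,
however, is linear in the motion up to an error exponentially small in $M$.
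The passages thus act as an ideal kick once $M$ is of order $\ln\bar n$, and a
few such kicks on each ion make the gate. We first specify the interaction and
state the result, and then go through these steps in turn.

Consider $N$ identical ions with harmonic axial modes of frequencies
$\nu_p\le\nu$. Label the control and target ions by $j=1,2$. In the
interaction picture, with $\hbar=1$, the laser-ion Hamiltonian is
\begin{equation}
H(t)=\sum_{j=1,2}\left[B_j(t)\,e^{iX_j(t)}+\text{H.c.}\right],\qquad
X_j(t)=\sum_{p=1}^N\eta_{jp}
\left(a_pe^{-i\nu_pt}+a_p^\dagger e^{i\nu_pt}\right).
\label{H}
\end{equation}
Here $X_j$ is the displacement of ion $j$ times the laser wave number. The
operator $B_j$ acts on the internal levels of that ion, and
$\|B_j\|\le\Omega/2$, where $\Omega$ is the peak Rabi frequency. A running
wave along the axis has $B_j\propto\sigma_+$, and one in the opposite
direction has $B_j\propto\sigma_-$. We make no approximation to
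Eq.~(\ref{H}). The letters $C$ and $c$ denote positive constants, which may
change from line to line. They may depend on the $\nu_p$, the $\eta_{jp}$ and
the gate time $t_g$, but not on the phonon number or the error.

Our principal result is this. Let $t_g>0$, $n\ge2$ and $0<\epsilon\le1/2$, and
put $L=\ln(n/\epsilon)$. There is a sequence of at most $CL$ passages, lasting
at most $t_g$, with
\begin{equation}
\Omega\le C\nu\left(\frac{L^5\,n^{1/4}}{\epsilon^{1/2}}
+\frac{L^9}{\epsilon}\right),
\label{upper}
\end{equation}
whose propagator $U$ satisfies, up to a fixed overall phase,
\begin{equation}
\left\|\left(U-e^{i\pi\sigma_z^{(1)}\sigma_z^{(2)}/4}\right)\psi\right\|
\le\epsilon
\label{goal}
\end{equation}
for every normalized state $\psi$ of the qubits and modes which contains at
most $n$ phonons in total. The gate in Eq.~(\ref{goal}) is a CROT up to
single-qubit phase shifts.

We begin with a single kick, occupying $|t|\le\tau$ with $2\nu\tau\le1$, and
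drop the ion index. Let $M$ be a multiple of 4 and let $T_M$ be the Chebyshev
polynomial of degree $M$. Define the laser phase $\phi$ by
\begin{equation}
\dot\phi(t)=D\,T_M(t/\tau),\qquad\phi(0)=0 .
\end{equation}
The zeros of $\dot\phi$ are $t_r=-\tau\cos\theta_r$, where
$\theta_r=(r-\frac12)\pi/M$ and $r=1,\dots,M$. Passage $r$ takes place at the
times $t=-\tau\cos(\theta_r+v/M)$ with $-1\le v\le1$. These intervals are
disjoint, and the laser is off between them. During passage $r$ we apply
\begin{equation}
B(t)=\tfrac12\Omega\,(1-v^2)^M\,e^{i\phi(t)}\,\sigma_{s_r},
\qquad s_r=(-1)^r ,
\label{pulse}
\end{equation}
where $\sigma_{\pm1}=\sigma_\pm$. Note that $\dot\phi=s_rD\sin v$ there. If
$V$ is the largest Doppler shift to be handled, we choose
\begin{equation}
D=C_2\left(MV+M^4/\tau\right),\qquad\Omega^2=C_1M^3D/\tau .
\label{param}
\end{equation}
Here $C_1\ge1$ is a large numerical constant, and $C_2$ is so much larger that
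$c_0=C_1/C_2$ is small. We will show that these passages approximate
\begin{equation}
{\cal K}=\exp\Big[i\sigma_z\sum_{r=1}^MX(t_r)\Big].
\label{kick}
\end{equation}
Exchanging $\sigma_+$ and $\sigma_-$ in Eq.~(\ref{pulse}) gives
${\cal K}^{-1}$ instead.

For the moment we replace $X(t)$ by a classical trajectory $x(t)$. We assume
that $x$ is real for real $t$, and that it is analytic with $|\dot x|\le V$ on
the complex disc $|t|\le1/\nu$. Put $\Phi=\phi+x$ and $w=\Omega/D$. In the
frame rotating with $\exp(is_r\Phi\sigma_z/2)$, and with $v$ as the time
variable, passage $r$ has the Hamiltonian
\begin{equation}
\tfrac12g(v)\left\{[\sin v+\delta(v)]\,\sigma_z+w(1-v^2)^M\sigma_x\right\},
\qquad
g=\frac{D\tau}{M}\sin\Big(\theta_r+\frac vM\Big),\quad
\delta=\frac{s_r\dot x}{D}.
\label{Hv}
\end{equation}
On the disc $|v|\le5/4$ we have $|t|\le2\tau$. Since $\theta_r$ is at least
$\pi/2M$ away from $0$ and $\pi$, on this disc $|g|$ is within constant
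factors of $g_r=g(0)$, and $D\tau/M^2\le g_r\le D\tau/M$. With
$\kappa_r=g_rw^2$, Eq.~(\ref{param}) gives
\begin{equation}
M|\delta|\le c_0,\qquad Mw^2\le c_0,\qquad C_1M\le\kappa_r\le C_1M^2 .
\label{small}
\end{equation}
We need the phase of the passage as well as the population transfer, so we use
the iterated adiabatic frames of Berry \cite{Berry}, with estimates of the
kind given in Ref.~\cite{Nenciu}. These estimates use only analyticity and
Eq.~(\ref{small}). They therefore hold for complex $\delta$ too, which will
matter below.

By Rouch\'e's theorem, $\sin v+\delta$ has exactly one zero $v_*$ in the disc,
and $|v_*|\le Cc_0/M$. The substitution $v=z+v_*(1-z^2)$ fixes the end points
$\pm1$ and moves this zero to $z=0$. For $|z|\le9/8$ the maximum principle
gives $\sin v+\delta=[1+O(c_0)]\sin z$. Also
$1-v^2=(1-z^2)[1-v_*(1+z)][1+v_*(1-z)]$. With $z$ as the time variable,
Eq.~(\ref{Hv}) therefore becomes
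\begin{equation}
\tfrac12G(z)\left[z\,\sigma_z+wf(z)\,\sigma_x\right],\qquad
f=(1-z^2)^M\frac{z}{\sin z}\,[1+O(c_0)],
\label{Hz}
\end{equation}
where $G=g\,(dv/dz)(\sin v+\delta)/z$ has modulus within constant factors of
$g_r$.

Fix a real $y\in[-1,1]$, put $\ell=|y|+w$, and consider the disc
$|z-y|\le\ell/10$. If $|y|\le4w$, then $f=1+O(c_0)$ and
$|z^2-y^2|\le0.21\ell^2$ on this disc. If $|y|\ge4w$, then
$|z^2-y^2|\le17y^2/64$, so that $|1-z^2|\le1$ and $|f|\le3/2$. In both cases
$\mathrm{Re}(z^2+w^2f^2)\ge\ell^2/4$. Hence $R=(z^2+w^2f^2)^{1/2}$ is analytic
on the disc, with $\ell/2\le\mathrm{Re}\,R\le|R|\le2\ell$. With primes
denoting $d/dz$, define
\begin{equation}
E_1=GR,\quad q_1=\frac{w(zf'-f)}{R^2E_1},\qquad
E_{m+1}=E_m\sqrt{1+q_m^2},\quad q_{m+1}=\frac{(\arctan q_m)'}{E_{m+1}} .
\label{iter}
\end{equation}
On the disc of radius $\ell/20$, Cauchy's inequality gives $|f'|\le C/\ell$
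and hence $|q_1|\le Cw/(g_r\ell^3)\le C/\kappa_r$. At each later step we
shrink the radius by $\ell/20M$. As long as $|q_k|\le2^{-k}$ for $k\le m$, the
modulus of $E_{m+1}$ stays within fixed factors of $g_r\ell$. Since
$g_r\ell^2\ge\kappa_r$, Cauchy's inequality then gives
$\sup|q_{m+1}|\le(CM/\kappa_r)\sup|q_m|$. These constants do not depend on
$C_1$, so we can choose $C_1$ to make $CM/\kappa_r\le1/2$. By induction,
\begin{equation}
|q_m(y)|\le\frac{C\,2^{-m}w}{g_r\ell^3}\quad(m\le M),\qquad
\int_{-1}^1|E_Mq_M|\,dy\le C2^{-M}.
\label{qm}
\end{equation}
Moreover $E_1-|y|G=Gw^2f^2/(R+|y|)$ has modulus at most $C\kappa_r/\ell$, and
Eq.~(\ref{qm}) gives $|E_M-E_1|\le C/(\kappa_r\ell)$. The accumulated light
shift thus obeys
\begin{equation}
\Lambda_r\equiv\int_{-1}^1\left(E_M-|y|G\right)dy,\qquad
|\Lambda_r|\le C\kappa_r\ln(2/w).
\label{Lam}
\end{equation}

For a real trajectory, Eq.~(\ref{iter}) describes successive changes of frame.
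We first rotate by $\exp(-i\beta\sigma_y/2)$, where $\cos\beta=z/R$ and
$\sin\beta=wf/R$, so that $\beta$ runs from $\pi$ to $0$. This turns
Eq.~(\ref{Hz}) into $E_1(\sigma_z-q_1\sigma_y)/2$. A further rotation through
$\arctan q_m$ turns a Hamiltonian with longitudinal field $E_m$ and transverse
field $E_mq_m$ into one with fields $E_{m+1}$ and $E_{m+1}q_{m+1}$. Since
$q_m$ has zeros of order at least $M-m$ at $z=\pm1$, these further rotations
are trivial at both ends for $m<M$. In the last frame we drop the transverse
field, which by Eq.~(\ref{qm}) costs $C2^{-M}$ in norm. Let $t_a$ and $t_b$ be
the ends of the passage, and let $t_r^*$ be the time at which $\dot\Phi=0$.
Then
$\int|y|G\,dy=\int|\dot\Phi|\,dt=s_r[\Phi(t_a)+\Phi(t_b)-2\Phi(t_r^*)]$.
The end point terms cancel when we leave the rotating frame, and the passage
performs
\begin{equation}
\exp\left\{i\sigma_z\left[s_r\Phi(t_r^*)-\Lambda_r/2\right]\right\}i\sigma_y
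+O(2^{-M}).
\end{equation}
Each $\sigma_y$ reverses $\sigma_z$, so the $M$ passages together perform
\begin{equation}
\exp\Big\{i\sigma_z\Big[\sum_r\Phi(t_r^*)-\tfrac12\sum_rs_r\Lambda_r\Big]\Big\}
+O(M2^{-M}).
\label{train}
\end{equation}

The first sum contains the large nonlinear phases, and here the choice of
sweep is decisive. The mechanism is related to the absence of low-frequency
distortion in naturally sampled pulse-width modulation \cite{Black}. Replace
$x$ by $\lambda x$ with $0\le\lambda\le1$. On the circle $|t|=2\tau$ we have
$|\dot\phi|=2^{M-1}D\prod_r|(t-t_r)/\tau|\ge2^{M-1}D$. By Rouch\'e's theorem
$\dot\phi+\lambda\dot x$ has exactly $M$ zeros inside the circle. These must
be the $M$ distinct crossing times $t_r^*(\lambda)$. The phase is stationary
at each crossing, so the residue theorem and an integration by parts give
\begin{equation}
\frac{d}{d\lambda}\sum_r(\phi+\lambda x)(t_r^*)=\sum_rx(t_r^*)
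=\sum_rx(t_r)-\frac1{2\pi i}\oint_{|t|=2\tau}
\dot x\,\ln\Big(1+\frac{\lambda\dot x}{\dot\phi}\Big)dt .
\end{equation}
The last term is at most $8\tau V^22^{-M}/D$, and $V\le D$. At $\lambda=0$ we
have $\sum_r\phi(t_r)=0$, because $\phi$ is odd. Therefore
\begin{equation}
\Big|\sum_r\Phi(t_r^*)-\sum_rx(t_r)\Big|\le8\tau V2^{-M}.
\label{sumrule}
\end{equation}

The second sum in Eq.~(\ref{train}) is small by symmetry. This time we replace
$\dot x(t)$ by $\dot x(\lambda t)$, with $\lambda$ complex and
$|\lambda|\le1/(2\nu\tau)$. Equation (\ref{small}) still holds, so
$\sum_rs_r\Lambda_r$ is analytic in $\lambda$ and bounded by $CM^3\ln(2/w)$.
At $\lambda=0$ the Doppler shift is constant. The functions $G$ and $f$ of
passage $M+1-r$ are then those of passage $r$ with $z\to-z$, and by
Eq.~(\ref{iter}) the same is true of $E_M$. These two passages have equal
$\Lambda_r$ and opposite $s_r$, so the sum vanishes at $\lambda=0$. By
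Schwarz's lemma it is at most $C\nu\tau M^3\ln(2/w)$ at $\lambda=1$. Thus, for
a classical trajectory, the passages differ from Eq.~(\ref{kick}) by at most
\begin{equation}
\epsilon_{\rm cl}=C\left[(M+\tau V)2^{-M}+\nu\tau M^3\ln(2/w)\right].
\label{ecl}
\end{equation}

The next step is to restore the operator $X(t)$, and with it the recoil of the
ion. We borrow a device from the theory of joint measurements \cite{AK}.
Introduce fictitious modes $b_p$ in their vacuum $|0\rangle$, and let
\begin{equation}
Y(t)=\sum_p\eta_p\left(b_p^\dagger e^{-i\nu_pt}+b_pe^{i\nu_pt}\right),
\qquad\tilde X=X+Y .
\end{equation}
The operators $a_p+b_p^\dagger$ commute with each other and with their
adjoints. Their joint eigenvalues $\alpha_p$ are distributed according to the
Husimi function of the real modes. Thus $\tilde X(t)$ is a random classical
trajectory, with $|\dot x|\le C\nu|\alpha|$ for $|t|\le1/\nu$. Let $P$ be the
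probability, in the input state $\psi$, that $C\nu|\alpha|>V$.

To compare $X$ with $\tilde X$, add a constant $\vartheta$ to each, and expand
the two propagators as $\sum_lU_le^{il\vartheta}$ and
$\sum_l\tilde U_le^{il\vartheta}$. The index $l$ counts photon recoils. Within
one passage $\vartheta$ acts as conjugation by a $\sigma_z$ rotation, so each
passage changes $l$ by at most one, and $|l|\le M$. The coefficients obey
\begin{equation}
i\dot U_l=Be^{iX}U_{l-1}+B^\dagger e^{-iX}U_{l+1},
\label{ladder}
\end{equation}
and likewise for $\tilde U_l$ with $\tilde X$. Let
$|l,t\rangle=e^{ilY(t)}|0\rangle$. The vectors $U_l\psi\otimes|l,t\rangle$
satisfy Eq.~(\ref{ladder}) with $\tilde X$ in place of $X$, apart from a
source term $iU_l\psi\otimes\partial_t|l,t\rangle$. A coherent state of
amplitude $\xi$ moves in Hilbert space at a speed of at most
$|\dot\xi|(1+|\xi|)$, so $\|\partial_t|l,t\rangle\|\le C\nu M^2$. Since
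Eq.~(\ref{ladder}) conserves the sum of squared norms,
\begin{equation}
\Big(\sum_l\big\|U_l\psi\otimes|l,\tau\rangle
-\tilde U_l(\psi\otimes|0\rangle)\big\|^2\Big)^{1/2}\le C\nu\tau M^2 .
\end{equation}
The classical estimate (\ref{ecl}) holds for every $\vartheta$. By Parseval's
identity, the vectors $\tilde U_l(\psi\otimes|0\rangle)$ are therefore within
$\epsilon_{\rm cl}+2\sqrt P$, in the same norm, of
\begin{equation}
\Pi_l\,{\cal K}\psi\otimes\exp\Big[i\frac lM\sum_rY(t_r)\Big]|0\rangle ,
\end{equation}
where $\Pi_l$ projects on $M\sigma_z=l$. The amplitude of this last coherent
state is within $C\nu\tau M$ of that of $|l,\tau\rangle$, so the two states
differ by at most $C\nu\tau M^2$. We replace it by $|l,\tau\rangle$, which
then drops out of the comparison. Summing over $l$ with the Cauchy-Schwarz
inequality, we find for the true propagator $U_{\rm kick}=\sum_lU_l$ that
\begin{equation}
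\|(U_{\rm kick}-{\cal K})\psi\|\le\sqrt{2M+1}
\left(\epsilon_{\rm cl}+2\sqrt P+C\nu\tau M^2\right).
\label{ekick}
\end{equation}

We can now assemble the gate from closed loops in phase space, following
Refs.~\cite{MSJ,GZC}. A kick on ion $j$ centered at time $t$ is
${\cal K}_j(t)=\exp[i\sigma_z^{(j)}Z_j(t)]$. Here $Z_j$ is $X_j$ with each
$\eta_{jp}$ multiplied by $F_p=\sum_r\cos\nu_pt_r=M[1+O(\nu^2\tau^2)]$. We
need signs $\mu_i=\pm1$ and distinct times $t_su_i$, with $|u_i|<1$, such that
\begin{equation}
\sum_i\mu_i\,e^{i\nu_pt_su_i}=0\qquad(p=1,\dots,N).
\label{close}
\end{equation}
For every sufficiently small $t_s$ this is possible with $4N+2$ kicks. Start
from the roots of $T_{2N+1}(u)=1/2$, with $\mu_i=1$, and those of
$T_{2N+1}(u)=-1/2$, with $\mu_i=-1$. The two polynomials differ by a constant,
so Newton's identities give $\sum_i\mu_iu_i^m=0$ for $0\le m\le2N$. Let $y_m$
solve $\partial_u\prod_p(\partial_u^2+t_s^2\nu_p^2)\,y_m=0$ with
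$y_m^{(k)}(0)=\delta_{km}$ for $0\le k\le2N$. Then $y_0=1$, and $y_m=u^m/m!$
when $t_s=0$. So the equations $\sum_i\mu_iy_m(u_i)=0$, $1\le m\le2N$, hold at
$t_s=0$, and their Jacobian with respect to any $2N$ of the $u_i$ is a nonzero
multiple of a Vandermonde determinant. The implicit function theorem solves
them for small $t_s$. Each $e^{i\nu_pt_su}$ is a combination of the $y_m$,
which proves Eq.~(\ref{close}). We fix such a $t_s<t_g/5$.

By Eq.~(\ref{close}), the product of the kicks ${\cal K}_j(t_su_i)^{\mu_i}$ on
one ion is an overall phase. We apply this sequence to both ions, delayed so
that the first kick on ion 2 comes a time $h$ before the last kick on ion 1.
We take $h$ smaller than every spacing within the sequence. Exchanging the
order of these two kicks separates the two sequences, so only their commutator
remains. Up to an overall phase, the ideal kicks thus perform
\begin{equation}
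\exp\left[i\Theta(h)\,\sigma_z^{(1)}\sigma_z^{(2)}\right],\qquad
\Theta(h)=\pm2\sum_pF_p^2\,\eta_{1p}\eta_{2p}\sin\nu_ph
=\pm2M^2\left[\Gamma(h)+O(\nu^2\tau^2)\right],
\end{equation}
where $\Gamma(h)=\sum_p\eta_{1p}\eta_{2p}\sin\nu_ph$. The third derivative
$\Gamma'''(0)$ is proportional to the mixed second derivative of the Coulomb
energy of the two ions, which is not zero. We can therefore fix allowed delays
$0<h_1<h_2$ with $\Gamma(h_1)\ne\Gamma(h_2)$. If $M$ is large enough and
$\tau$ small enough, no two kicks overlap, the gate fits within $t_g$, and
$\Theta$ changes by more than $\pi$ between $h_1$ and $h_2$. Some delay in
this range then gives $\Theta=\pi/4$ modulo $\pi$, which is the required gate.

It remains to add up the errors. We replace the $8N+4$ real kicks by ideal
ones in time order, so that Eq.~(\ref{ekick}) is needed only for states
produced by ideal kicks. In each $\sigma_z$ sector such a state is a
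displacement, by some $\xi$ with $|\xi|\le CM$, of a state with at most $n$
phonons. For one mode
$\int e^{|\alpha|^2/2}|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi
=2^{a^\dagger a+1}$. By Markov's inequality, $|\alpha-\xi|^2$ therefore
exceeds $2(n+N+2M)\ln2$ with probability at most $4^{-M}$. We choose
\begin{equation}
M=4\lceil C_3L\rceil,\qquad V=C\nu(\sqrt n+M),\qquad
\tau=\frac{c\,\epsilon}{\nu M^5}.
\end{equation}
Then $P\le4^{-M}$ and $\ln(2/w)\le CM$, and the total error is at most
$C\sqrt M\,[(M+\sqrt n)2^{-M}+\nu\tau M^4]$. This is below $\epsilon$ when
$C_3$ is large and $c$ is small. Finally, Eq.~(\ref{param}) gives
\begin{equation}
\Omega^2=C_1C_2\left(\frac{M^4V}{\tau}+\frac{M^7}{\tau^2}\right)
\le C\nu^2\left(\frac{M^9\sqrt n}{\epsilon}+\frac{M^{17}}{\epsilon^2}\right),
\end{equation}
which proves Eqs.~(\ref{upper}) and (\ref{goal}).

So far the state has been pure and the phonon number bounded. Equation
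(\ref{goal}) is a bound on an operator norm, so it is unchanged if the modes
are entangled with an environment, and it covers mixed states. If only the
mean total phonon number $n_{\rm tot}$ is known, we take
$n=n_{\rm tot}/\epsilon^2$. The part of the state with more than $n$ phonons
then has norm at most $\epsilon$. The error is at most $3\epsilon$, and the
fidelity is at least $1-9\epsilon^2$.

We now show that the exponent $1/4$ cannot be lowered. Let each ion have $d$
internal levels, and let the $B_j(t)$ in Eq.~(\ref{H}) be arbitrary, subject
to $\|B_j\|\le\Omega/2$. This includes auxiliary levels, standing waves, light
shifts and any modulation. We also allow single-ion operations of unlimited
strength which do not involve the motion. They are removed by an interaction
picture, which leaves $\|B_j\|$ unchanged. Let every mode be thermal, with
mean occupation at least $\bar n\ge2$. We claim that turning a product of
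internal states into a Bell state with fidelity at least $3/4$ requires
\begin{equation}
A\equiv\Omega\,(t_g+1/\nu)\ \ge\ c\,\frac{\bar n^{1/4}}{\ln\bar n}.
\label{lower}
\end{equation}
In this argument the constants depend on $d$ and on the string, but not on
$t_g$. For static frequency offsets, related bounds on pulse energy follow
from inverse scattering \cite{Epstein}. Here we use repeated bisection of the
time interval, in the manner of Rademacher and Menshov and of Christ and
Kiselev \cite{CK}.

Let $\rho$ be the product of the thermal state and the maximally mixed
internal state of the two ions. Write $\|O\|_\rho=\|O\rho^{1/2}\|_2$, where
$\|\cdot\|_2$ is the Hilbert-Schmidt norm. For a time interval $I$ of length
$|I|$, let $U_I$ be the propagator and $S_I=\int_IH\,dt$. We need two
properties of the thermal state. The first is that the optical phase seen by
an ion decorrelates quickly:
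\begin{equation}
\left|\langle e^{-iX_j(t)}e^{iX_j(0)}\rangle\right|
=\exp\Big[-\sum_p\eta_{jp}^2(2\bar n_p+1)(1-\cos\nu_pt)\Big].
\end{equation}
Keep only the CM term, and use $1-\cos\theta\ge2\theta^2/\pi^2$ for
$|\theta|\le\pi$ in each period. The integral of this function over
$|t|\le t_g$ is then at most $t_c=C(t_g+1/\nu)/\sqrt{\bar n}$. Applying this
to each of the four terms of $H$ gives
\begin{equation}
\|S_I\|_\rho^2\le\gamma|I|,\qquad\gamma=4\Omega^2t_c .
\label{SI}
\end{equation}
The second property is that a recoil hardly changes a hot state:
\begin{equation}
\|[e^{\pm iX_j},\rho^{1/2}]\|_2^2\le\|[X_j,\rho^{1/2}]\|_2^2
=2\sum_p\eta_{jp}^2\left(\sqrt{\bar n_p+1}-\sqrt{\bar n_p}\right)^2
\le\frac C{\bar n}.
\end{equation}
Since $B_j$ commutes with $\rho$, it follows that
$\|[U_I,\rho^{1/2}]\|_2\le\int_I\|[H,\rho^{1/2}]\|_2\,dt\le\zeta$, where
$\zeta=CA/\sqrt{\bar n}$.

Bisect $[0,t_g]$ repeatedly until the pieces are no longer than $t_c$. This
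takes $Q\le C\ln\bar n$ levels. Put ${\cal R}_I=U_I-1+iS_I$ and
$\Delta_I=\|U_I-1\|_\rho$. Unitarity gives
$\Delta_I^2=\|U_I^\dagger-1\|_\rho^2
=-2\,\mathrm{Re}\,\mathrm{tr}\,\rho{\cal R}_I$.
If $I_-$ and $I_+$ are the earlier and later halves of $I$, then
${\cal R}_I={\cal R}_{I_+}+U_{I_+}{\cal R}_{I_-}-i(U_{I_+}-1)S_{I_-}$.
Iterating this identity, we obtain
\begin{equation}
{\cal R}_I=\sum_{J\ \rm smallest}W_J{\cal R}_J
-i\sum_{J\ \rm other}W_J\,(U_{J_+}-1)\,S_{J_-}.
\label{tree}
\end{equation}
Here $J$ runs over the intervals of the bisection contained in $I$, and $W_J$
propagates from the end of $J$ to the end of $I$. Let $\chi$ be the largest
value of $\Delta_J/\sqrt{|J|}$ in the whole bisection. Since
$\|H\|\le2\Omega$, the smallest intervals have
$\|{\cal R}_J\|\le2\Omega^2|J|^2\le\gamma|J|/2$, and every interval has
$\|U_J-1\|\le\min(2,2\Omega|J|)\le2\sqrt{\Omega|J|}$. For the second sum we
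use the Cauchy-Schwarz inequality and then move $\rho^{1/2}$ past $W_J$:
\begin{equation}
\left|\mathrm{tr}\,\rho W_J(U_{J_+}-1)S_{J_-}\right|
\le\|\rho^{1/2}W_J(U_{J_+}-1)\|_2\,\|S_{J_-}\|_\rho
\le\tfrac12\big(\chi+2\zeta\sqrt\Omega\big)\sqrt\gamma\,|J| .
\end{equation}
The lengths $|J|$ in that sum add up to at most $Q|I|$. Equation (\ref{tree})
therefore gives $\chi^2\le\gamma+Q\sqrt\gamma\,(\chi+2\zeta\sqrt\Omega)$, and
hence $\chi^2\le(Q^2+2)\gamma+4Q\zeta\sqrt{\gamma\Omega}$. We may assume
$A\le\sqrt{\bar n}$, since otherwise Eq.~(\ref{lower}) already holds. Then
\begin{equation}
\Delta_{[0,t_g]}^2\le\chi^2t_g\le\frac{CA^2\ln^2\bar n}{\sqrt{\bar n}} .
\label{frozen}
\end{equation}
A pure internal state times the thermal state is bounded by $d^2\rho$. Its
purification therefore moves by at most $d\,\Delta_{[0,t_g]}$ during the gate.
A product state has overlap at most $1/\sqrt2$ with a Bell state, so fidelity
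$3/4$ requires $d\,\Delta_{[0,t_g]}\ge(\sqrt3-\sqrt2)/2$. Together with
Eq.~(\ref{frozen}) this proves Eq.~(\ref{lower}).

In particular, no fixed pulse sequence of finite strength can entangle the
ions at all temperatures. Exact independence of the motional state is a
property of the Lamb-Dicke limit or of instantaneous kicks. For a string at a
common temperature the occupations of the modes differ by bounded factors, so
both of our bounds apply. For any fixed gate time and any fixed Bell state
fidelity in $[3/4,1)$, the least sufficient peak Rabi frequency obeys
\begin{equation}
c\,\frac{\bar n^{1/4}}{\ln\bar n}\le\frac{\Omega_{\min}}{\nu}
\le C\,\bar n^{1/4}\ln^5\bar n ,
\end{equation}
where $C$ now depends on the fidelity.

These results fix a scaling law, and several things separate them from a
laboratory gate. The constants and logarithms in Eq.~(\ref{upper}) have not
been optimized, and we claim no advantage over existing gates at Doppler
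cooling temperatures. The scheme needs $\Omega\gg\nu$, and the frequency sweep
must still cover the Doppler width. We have not shown that the dependence on
$\epsilon$ is optimal, and high-order composite pulses \cite{KLV} may do
better when $\epsilon\to0$ at fixed temperature. Nor do we know whether
Eq.~(\ref{lower}) can be approached with a weak laser and a long gate. Lastly,
Eq.~(\ref{H}) omits spontaneous emission, micromotion, heating during the gate
and the anharmonicity of the Coulomb force. The last of these will set the
highest usable temperature in a real trap. The cancellation in
Eq.~(\ref{sumrule}) needs only an analytic trajectory, so it may also be of
use for anharmonic motion, but a complete gate for that case remains to be
found.

\begin{thebibliography}{99}
\bibitem{CZ} J.~I. Cirac and P. Zoller, Phys. Rev. Lett. {\bf 74}, 4091
(1995).
\bibitem{Hughes} A.~C. Hughes {\em et al.}, arXiv:2510.17286.
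\bibitem{SJM} S. Schneider, D.~F.~V. James, and G.~J. Milburn,
{\em Method of quantum computation with ``hot'' trapped ions}, arXiv preprint
(August 1998).
\bibitem{MS} A. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. {\bf 82}, 1971
(1999); Phys. Rev. A {\bf 62}, 022311 (2000).
\bibitem{MSJ} G.~J. Milburn, S. Schneider, and D.~F.~V. James, Fortschr. Phys.
{\bf 48}, 801 (2000).
\bibitem{Sameti} M. Sameti, J. Lishman, and F. Mintert, arXiv:2003.11718.
\bibitem{Orozco} M. Orozco-Ruiz, W. Rehman, and F. Mintert, arXiv:2404.12961.
\bibitem{Valdes} A. Valdes Martinez {\em et al.}, arXiv:2612.06039.
\bibitem{Stefanescu} L. Stefanescu and F. Mintert, arXiv:2607.13166.
\bibitem{GZC} J.~J. Garc\'{\i}a-Ripoll, P. Zoller, and J.~I. Cirac, Phys. Rev.
Lett. {\bf 91}, 157901 (2003).
\bibitem{Duan} L.-M. Duan, Phys. Rev. Lett. {\bf 93}, 100502 (2004).
\bibitem{Wong} J.~D. Wong-Campos, S.~A. Moses, K.~G. Johnson, and C. Monroe,
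arXiv:1709.05179.
\bibitem{Sagaseta} C. Sagaseta {\em et al.}, arXiv:2605.31409.
\bibitem{An} E.-T. An, H.-Q. Zhang, Y.-F. Huang, C.-F. Li, and J.-M. Cui,
arXiv:2511.04893.
\bibitem{Jaffe} M. Jaffe, V. Xu, P. Haslinger, H. M\"uller, and P. Hamilton,
Phys. Rev. Lett. {\bf 121}, 040402 (2018).
\bibitem{Blumel} R. Bl\"umel, N. Grzesiak, N. Pisenti, K. Wright, and Y. Nam,
arXiv:1905.09292.
\bibitem{Tannus} A. Tann\'us and M. Garwood, NMR Biomed. {\bf 10}, 423 (1997).
\bibitem{Conolly} S. Conolly, G. Glover, D. Nishimura, and A. Macovski, Magn.
Reson. Med. {\bf 18}, 28 (1991).
\bibitem{Berry} M.~V. Berry, Proc. R. Soc. London A {\bf 414}, 31 (1987).
\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).
\bibitem{Black} H.~S. Black, {\em Modulation Theory} (Van Nostrand, New York,
1953).
\bibitem{AK} E. Arthurs and J.~L. Kelly, Bell Syst. Tech. J. {\bf 44}, 725
(1965); M. Tsang and C.~M. Caves, Phys. Rev. X {\bf 2}, 031016 (2012).
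\bibitem{Epstein} C.~L. Epstein, J. Magn. Reson. {\bf 167}, 185 (2004).
\bibitem{CK} M. Christ and A. Kiselev, J. Funct. Anal. {\bf 179}, 409 (2001).
\bibitem{KLV} K. Khodjasteh, D.~A. Lidar, and L. Viola, Phys. Rev. Lett.
{\bf 104}, 090501 (2010).
\end{thebibliography}

\end{document}
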